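\documentclass[10pt]{article}
\usepackage{times,latexsym,amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\B}{\mathbf{B}}
\newcommand{\Li}[1]{\mathbf{L}(#1)}
\newcommand{\lin}{\multimap}
\newcommand{\true}{\mathsf{t\kern-0.14em t}}
\newcommand{\false}{\mathsf{f\kern-0.14em f}}
\newcommand{\nil}{\mathbf{nil}}
\newcommand{\cons}{\mathbf{cons}}
\newcommand{\ten}{{\otimes}}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\newcommand{\FV}{\mathrm{FV}}
\newcommand{\res}{\mathrm{res}}
\newcommand{\out}{\mathrm{out}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\TM}{\mathrm{TM}}
\newcommand{\RAM}{\mathrm{RAM}}
\newcommand{\toall}{\to_{\mathrm{all}}}

\begin{document}

\title{Sharp bounds for reduction in the calculus of\\
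non-size-increasing computation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Aehlig and Schwichtenberg gave an explicit polynomial bound on the
length of restricted reduction chains in Hofmann's affine calculus with
iteration. We show that the same bound holds for lazy iteration and for
reduction under a large class of abstractions. We then determine the
worst-case growth for every choice of admissible contexts. At nesting
depth $k$ it is $n^k$, or $2^{\Theta(n^k)}$, or lies on the $k$-th
level of Ackermann's function. Finally, with case distinction on lists
as a primitive, depth $k$ suffices for all non-size-increasing
functions computable in time $O(n^k)$ on Turing machines or in time
$O(n^{k-\varepsilon})$ on random access machines.
\end{abstract}

\section{Introduction}

Hofmann's calculus~\cite{Hof99} is an affine $\lambda$-calculus with
iteration over lists in all types. Each list cell has to be bought with
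a token, that is, a term of a type $\Diamond$ without closed
inhabitants. Aehlig and Schwichtenberg~\cite[Theorem~4.8]{AS02} attach
to every term $t$ an explicit bound $\vartheta(t)$, of degree at most
the nesting depth of iterations in $t$. They prove that no reduction
chain from $t$ is longer than
\begin{equation}\label{eq:AS}
\vartheta(t)(|\FV(t)|)+|t|.
\end{equation}
Their reduction relation is restricted in two ways, which can be seen
from the following conversion and the following closed term.
\begin{gather*}
\cons\,d\,a\,r\,\{h\}\,s\;\mapsto\;h\,d\,a\,(r\{h\}s)\\
\lambda q,l.\,(\lambda f.\true)\,
  (\lambda x^{\Diamond}.\,q\,(\cons\,x\,\true\,l))
\end{gather*}
First, the conversion may be used only when $r$ is already a complete
list. Their proof depends on this condition, which excludes ordinary
call-by-name evaluation. Second, nothing is reduced under an
abstraction, inside a pair, or inside a step term $\{h\}$. As they
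point out, a bound variable may act as a token that does not yet exist.
Indeed, the displayed term hands a longer list to $q$ without paying
for it.

We settle which of these restrictions are needed, and we show that the
degree of the bound reflects the complexity of the functions defined.
Call a set $\cS$ of types \emph{barren} if no term of type $\Diamond$
can be built from free variables with types in $\cS$. For example, the
set of all types that have closed terms is barren.

\begin{itemize}
\item The bound~(\ref{eq:AS}) remains valid without the condition on
$r$, and with reduction under all abstractions over a barren set $\cS$.
Moreover, only the free variables with types outside $\cS$ need to be
counted (Theorem~\ref{thm:main}).

\item This is as far as a polynomial bound extends. Put $A_1(n)=2n$ and
$A_{k+1}(n)=A_k^n(1)$, where exponents denote iteration. For programs
of depth $k$ and inputs of length $n$, the longest chains grow as
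follows (Theorem~\ref{thm:class}).
\[
\begin{array}{l|cc}
 &\text{pairs not entered}&\text{pairs entered}\\ \hline
\cS\text{ barren, or }k=1&\Theta(n^k)&2^{\Theta(n^k)}\\
\cS\text{ not barren, }k\ge2&A_k^{c}(n)&A_k^{c}(n)
\end{array}
\]
In the last row every program obeys the bound for some constant $c$,
and every $c$ is reached by some program. Reduction inside step terms
does not affect the table.

\item Take case distinction on lists, which is definable, as a
primitive. Then the class $\D_k$ of functions definable at depth $k$
satisfies
\[
\TM(n^k)\cup\RAM(n^a)\;\subseteq\;\D_k\;\subseteq\;\RAM(n^k)
\qquad(1\le a<k),
\]
where the machine classes consist of non-size-increasing functions
(Theorem~\ref{thm:degree}). In particular the depth hierarchy is
strict. Without the primitive, one more level of nesting suffices. We
do not decide whether the last inclusion is an equality.
\end{itemize}

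The closest recent work is that of Glover and Hoffmann~\cite{GH26}.
They adapt the method of~\cite{AS02} to a richer language and obtain
explicit polynomials for a big-step cost semantics. Other soundness
proofs use realizability~\cite{Atk24} or translations into subsystems
of linear logic~\cite{DH10,Sch09}. Our subject is the length of
arbitrary chains in the term calculus itself.

Hofmann~\cite{Hof02} showed that all non-size-increasing polynomial
time functions are definable, and Glover and Hoffmann~\cite{GH26}
corrected and simplified the proof. We take from these papers the idea
of storing data in functions that borrow tokens when they are opened.
Their completeness theorems do not bound the depth. The point of our
simulation is that the storage costs only constant amortized time, so
that the degree is preserved. The simulations in~\cite[\S5.1]{AS02}
and~\cite{Atk24} avoid the storage problem by adding a type of
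unbounded data, which we do not do. For ramified recursion,
characterizations of time $O(n^k)$ are due to Leivant~\cite{Lei95} and
Marion~\cite{Mar09}.

That reduction inside additive pairs can be exponential is familiar
from linear logic; see~\cite{MT03}. Dal Lago~\cite{DL05} proved that
affine higher-order recursion without tokens defines exactly the
primitive recursive functions, using weak call-by-value reduction. The
last row of our table says that reduction under abstractions cancels
the effect of the tokens. It gives a level-by-level bound for all
strategies, analogous to the one of Meyer and Ritchie~\cite{MR67} for
loop programs.

\section{Types and terms}

We use the calculus of~\cite{AS02} with one more rule, for case
distinction on lists. All upper bounds hold with this rule. The lower
bounds on the length of chains do not use it.

\begin{defn}[Types and terms]
Types and raw terms are given by
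\begin{align*}
\rho,\tau&::=\Diamond\mid\B\mid\tau\lin\rho\mid\tau\otimes\rho\mid
 \tau\times\rho\mid\Li\tau,\\
s,t&::=x^\tau\mid c\mid\lambda x^\tau.t\mid\pair ts\mid ts\mid\{t\}.
\end{align*}
The constants $c$ are $\true,\false:\B$ and, for all $\tau,\rho$,
\[
\nil:\Li\tau,\qquad
\cons:\Diamond\lin\tau\lin\Li\tau\lin\Li\tau,\qquad
\ten:\tau\lin\rho\lin\tau\otimes\rho.
\]
\end{defn}

Application associates to the left, and terms are identified up to
renaming of bound variables. We call $r\{h\}$ an \emph{iteration} with
\emph{argument} $r$ and \emph{step term} $h$.

\begin{defn}[Typing]
Contexts are sets of variables, and $\Gamma,\Delta$ denotes a disjoint
union. The axioms are $\Gamma,x^\tau\vdash x:\tau$ and
$\Gamma\vdash c:\tau$ for $c$ of type $\tau$. The rules are
\begin{gather*}
\frac{\Gamma,x^\tau\vdash t:\rho}{\Gamma\vdash\lambda x.t:\tau\lin\rho}
\qquad
\frac{\Gamma\vdash t:\tau\lin\rho\quad\Delta\vdash s:\tau}
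     {\Gamma,\Delta\vdash ts:\rho}
\qquad
\frac{\Gamma\vdash t:\tau\quad\Gamma\vdash s:\rho}
     {\Gamma\vdash\pair ts:\tau\times\rho}
\\[1ex]
\frac{\Gamma\vdash t:\tau\times\rho}{\Gamma\vdash t\,\true:\tau}
\qquad
\frac{\Gamma\vdash t:\tau\times\rho}{\Gamma\vdash t\,\false:\rho}
\qquad
\frac{\Gamma\vdash t:\B\quad\Delta\vdash u:\rho\quad\Delta\vdash v:\rho}
     {\Gamma,\Delta\vdash t\pair uv:\rho}
\\[1ex]
\frac{\Gamma\vdash t:\tau\otimes\tau'\quad
      \Delta,x^\tau,y^{\tau'}\vdash v:\rho}
     {\Gamma,\Delta\vdash t(\lambda x,y.v):\rho}
\qquad
\frac{\Gamma\vdash r:\Li\tau\quad
      \emptyset\vdash h:\Diamond\lin\tau\lin\rho\lin\rho}
     {\Gamma\vdash r\{h\}:\rho\lin\rho}
\\[1ex]
\frac{\Gamma\vdash r:\Li\tau\quad\Delta\vdash u:\rho\quad
      \Delta\vdash v:\Diamond\lin\tau\lin\Li\tau\lin\rho}
     {\Gamma,\Delta\vdash r\pair uv:\rho}\;(\mathrm{Case})
\end{gather*}
\end{defn}

From now on ``term'' means typed term. Braces occur only in iterations,
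and step terms are closed. The rules also give \emph{linearity}: the
two sides of an application have no free variable in common. Every term
has the form $H\vec t$, where the \emph{head} $H$ is a variable, a
constant, an abstraction or a pair.

\begin{defn}[Lists, depth, length]
A \emph{list} with $n$ entries is a term
$\cons\,d_1a_1(\dots(\cons\,d_na_n\,\nil))$. For $w\in\{0,1\}^n$ let
$\underline w$ be the list of the bits of $w$, with distinct variables
as the $d_i$. The \emph{depth} of a term, or of an expression $\{h\}$,
is the greatest number of nested braces in it. The \emph{length} is
given by
\begin{gather*}
|x|=|c|=1,\qquad|ts|=|t|+|s|,\qquad|\lambda x.t|=|t|+1,\\
|\pair ts|=\max(|t|,|s|)+1,\qquad|\{h\}|=0.
\end{gather*}
\end{defn}

Any set $Z$ gives a set-theoretic model. Interpret $\Diamond$ by $Z$,
$\lin$ by function spaces, both products by Cartesian products, and
$\Li\tau$ by the finite sequences of pairs of an element of $Z$ and a
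value of type $\tau$. The \emph{standard model} is the one in which $Z$
is a singleton.

\begin{defn}[Barren sets]
A set $\cS$ of types is \emph{barren} if every term of type $\Diamond$
has a free variable whose type is not in $\cS$.
\end{defn}

\begin{lem}
The set of types that are nonempty in the model with $Z=\emptyset$ is
barren. It contains every type that has a closed term. In particular
$\emptyset$ is barren.
\end{lem}
\begin{proof}
A term whose free variables all have nonempty types has a value, and
$\Diamond$ has none.
\end{proof}

\begin{prop}\label{prop:case}
For every term of depth $k$ there is a term without
\textup{(Case)} that has the same value and depth at most $k+1$.
\end{prop}
\begin{proof}
Replace each case distinction $r\pair uv$ by
$r\{h\}\,\pair{\nil}{\lambda q.q\,\true}\,\false\,\pair uv$, where
\[
h=\lambda d,a,p.\,\pair{\cons\,d\,a\,(p\,\true)}
 {\lambda q.\,q\,\false\,d\,a\,(p\,\true)}.
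\]
The first component of the iterated pair rebuilds the list, and the
second makes the case distinction. The term $h$ has depth $0$, and
$r,u,v$ stay outside the new braces.
\end{proof}

\section{Reductions}

\begin{defn}[Conversions]
The relation $\mapsto$ is given by
\[
\begin{array}{rclcrcl}
(\lambda x.v)\,u&\mapsto&v[u/x]&&
 \ten\,u\,s\,(\lambda x,y.v)&\mapsto&v[u,s/x,y]\\
\pair uv\,\true&\mapsto&u&&\pair uv\,\false&\mapsto&v\\
\true\pair uv&\mapsto&u&&\false\pair uv&\mapsto&v\\
\nil\pair uv&\mapsto&u&&\cons\,d\,a\,r\,\pair uv&\mapsto&v\,d\,a\,r\\
\nil\{h\}s&\mapsto&s&&\cons\,d\,a\,r\,\{h\}\,s&\mapsto&h\,d\,a\,(r\{h\}s).
\end{array}
\]
The last conversion is called \emph{unfolding}; it has no side
condition. The terms standing for $a,d,h,r,s,u,v$ are the
\emph{components} of the redex.
\end{defn}

\begin{defn}[Reduction relations]
A \emph{reduction relation} is specified by a set $\cS$ of types and by
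whether it enters pairs and whether it enters braces. It permits a
conversion at every position reached from the root through
applications, abstractions $\lambda x^\tau$ with $\tau\in\cS$, and, as
specified, pairs and braces. We write $\to_\cS$ for the relation that
enters neither, and $\toall$ for the relation that enters everything.
\end{defn}

The relation of~\cite{AS02} is the part of $\to_\emptyset$ in which
(Case) is absent and unfolding requires $r$ to be a list. Substitution
preserves typing, so by inspection all our reductions preserve types
and values, and they create no free variables.

\begin{lem}[Canonical forms]\label{lem:canon}
Let $H\vec t$ have type $\B$ or $\Li\tau$. Suppose that $H$ is not a
variable and that no initial part $Ht_1\dots t_i$ is a redex. Then the
term is $\true$, $\false$, $\nil$ or of the form $\cons\,d\,a\,r$.
\end{lem}
\begin{proof}
An abstraction or a pair forms a redex with its first argument, and
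without arguments it has the wrong type. A constant lacking some of its
arguments has an arrow type, and $\ten\,u\,s$ has a tensor type. A
constant with all its arguments and one more is, by typing, a redex or
an iteration. An iteration has an arrow type, and here it forms a redex
with a further argument.
\end{proof}

To count steps we decorate each pair of braces with an integer
\emph{counter}. Unfolding becomes
\[
\cons\,d\,a\,r\,\{h\}^m\,s\;\mapsto\;h\,d\,a\,(r\{h\}^{m-1}s),
\]
and otherwise counters are just copied. They may become negative, so
every chain lifts to every decoration of its first term.

\begin{defn}[Weight]
For a term without negative counters, the \emph{weight} $\|t\|$ is
defined by the clauses for $|t|$, except that
$\|\{h\}^m\|=m\cdot\|h\|$. Let $W_t(X)$ be the weight of $t$ when all
counters are $X$.
\end{defn}

If $t$ has depth $k$, then $W_t(X)=O(X^k)$. For $w$ of length $n$ we
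have $W_{t\underline w}(X)=W_t(X)+3n+1$.

\begin{lem}\label{lem:count}
Consider a chain of decorated terms starting from $t$.
\begin{enumerate}
\item[(a)] If no counter becomes negative and the chain enters neither
pairs nor braces, its length is at most $\|t\|$.
\item[(b)] If all counters stay positive and the chain does not enter
pairs, its length is at most $\|t\|$.
\item[(c)] If all counters stay positive, its length is at most
$2^{\|t\|}$.
\end{enumerate}
\end{lem}
\begin{proof}
Induction on $v$ gives $\|v[u/x]\|\le\|v\|+\|u\|$, since $x$ occurs on
at most one side of an application and never in braces. Hence every
conversion lowers the weight. In an unfolding, the new copy of $h$ is
paid for by the counter, and one $\cons$ disappears. The weight is
strictly monotone under applications, abstractions, and braces with a
positive counter. This proves (a) and (b).

For (c) define
\begin{gather*}
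\mu(x)=\mu(c)=2,\qquad\mu(ts)=\mu(t)\mu(s),\qquad
\mu(\lambda x.t)=2\mu(t),\\
\mu(\pair ts)=\mu(t)+\mu(s),\qquad\mu(\{h\}^m)=\mu(h)^m.
\end{gather*}
The same induction gives $\mu(v[u/x])\le\mu(v)\mu(u)$, so every
conversion lowers $\mu$. Now $\mu$ is strictly monotone in all
contexts, and $\mu(t)\le2^{\|t\|}$ by induction on $t$.
\end{proof}

\section{Length of reduction chains}

By Lemma~\ref{lem:count} it remains to bound how often one iteration
can unfold. Each unfolding uses a token, so the number of free
variables is the natural guess. The difficulty is that the argument of
the iteration is unfinished. It may contain a bound variable, for which
more list cells are substituted later, while the tokens already used
remain in circulation. We must show that none of them comes back.

The reason is that a bound variable is only ever replaced by material
from outside its binder, whereas a used token was found inside that
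binder. We therefore give each iteration a \emph{supply}, consisting of
the tokens in its argument and those outside the relevant binders. The
supply never grows, and it shrinks at each unfolding.

\begin{defn}[The bound of~\cite{AS02}]
The function $\vartheta(t)$ of $X$ is defined by
$\vartheta(x)=\vartheta(c)=0$, $\vartheta(\lambda x.t)=\vartheta(t)$,
$\vartheta(\pair ts)=\max(\vartheta(t),\vartheta(s))$ and
\begin{align*}
\vartheta(r\{h\})&=\vartheta(r)+(\vartheta(h)+|h|)\cdot
 \begin{cases}\min(n,X)&\text{if $r$ is a list with $n$ entries,}\\
 X&\text{otherwise,}\end{cases}\\
\vartheta(ts)&=\vartheta(t)+\vartheta(s)
 \quad\text{for all other applications.}
\end{align*}
\end{defn}

Fix a reduction relation whose set $\cS$ is barren, and a term $t_0$.
Let $G$ be the set of free variables of $t_0$ with types outside $\cS$.
Bound variables are always chosen outside $G$. Write
$\res(u)=\FV(u)\cap G$.

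\begin{defn}[Supply]
Let $t$ be a reduct of $t_0$. For a position $p$ in $t$, let $\out(p)$
be the union of the sets $\res(u')$ over all subterms $uu'$ and $u'u$
of $t$ such that $p$ lies in $u$. The \emph{supply} of an occurrence
$I=r\{h\}$ of an iteration in $t$ is
\[
\Sigma(I)=\res(r)\cup\bigcup_q\out(q),
\]
where $q$ ranges over the abstractions in $t$ that bind a free variable
of $r$.
\end{defn}

If $q$ lies above $p$, then $\out(q)\subseteq\out(p)$. By linearity,
$\out(p)$ contains no free variable of the subterm at $p$. In a step
$t\to t'$, every abstraction and every pair of braces of $t'$ is a copy
of a unique one in $t$, its \emph{ancestor}. The braces determine the
ancestors of iterations.

\begin{lem}\label{lem:supply}
Let $t\to t'$ be a step from a reduct of $t_0$.
\begin{enumerate}
\item[(a)] If an abstraction $q'$ has ancestor $q$, then
$\out(q')\subseteq\out(q)$.
\item[(b)] If an iteration $I'$ has ancestor $I$, then
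$\Sigma(I')\subseteq\Sigma(I)$.
\item[(c)] If the step unfolds $I=\cons\,d\,a\,r\{h\}$ and $I'$ is the
resulting $r\{h\}$, then $\Sigma(I')\ne\Sigma(I)$.
\end{enumerate}
\end{lem}
\begin{proof}
We split the tensor conversion into the rearrangement of
$\ten\,u\,s\,(\lambda x,y.v)$ as $(\lambda x,y.v)\,u\,s$ and two
$\beta$-steps. Then every step is a $\beta$-step or a
\emph{rearrangement}. A rearrangement builds its result by application
from unchanged pieces of the redex. It duplicates only a closed step
term, and it never keeps both components of a pair.

(a) If $q$ is not in the redex, the path to $q$ is unchanged, and the
subterms beside it can only lose free variables. Otherwise we may
assume that $t$ is the redex. In a rearrangement, any two distinct
surviving pieces were already separated by an application, which gives
the claim.

Now consider $(\lambda x.v)u\mapsto v[u/x]$. If $q$ is in $v$, the
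subterms beside the path to $q$ gain at most $\res(u)$, which is
contained in $\out(q)$. If $q$ is in $u$, then $q'$ is in the copy of
$u$ put at some occurrence of $x$. By linearity, the other sides of the
applications on the path to that occurrence do not contain $x$. They
therefore contribute only elements of $\res(v)\subseteq\out(q)$.

(b) Let $r$ and $r'$ be the arguments of $I$ and $I'$. Suppose first
that the step is a $\beta$-step $(\lambda x.v)u\mapsto v[u/x]$ with $I$
in $v$ and $x\in\FV(r)$. Then $r'=r[u/x]$. Let $q_x$ be the position of
this $\lambda x$, so that $\out(q_x)\subseteq\Sigma(I)$. We have
$\res(u)\subseteq\out(q_x)$. An abstraction $q$ that binds a free
variable of $u$ lies above $q_x$, so $\out(q)\subseteq\out(q_x)$.
Together with (a), this shows $\Sigma(I')\subseteq\Sigma(I)$.

In every other case $\FV(r')\subseteq\FV(r)$, and the binder of a
variable of $r'$ has as ancestor the binder of that variable in $r$.
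The claim then follows from (a).

(c) Since $\cS$ is barren, $d$ has a free variable $z$ with a type
outside $\cS$. All abstractions above the redex have types in $\cS$.
Hence $z$ is free in $t$, and so $z\in G$ and $z\in\Sigma(I)$. By
linearity, $z\notin\FV(r)$, and $z\notin\out(q)$ for every $q$ above
the redex. With (a) we obtain $z\notin\Sigma(I')$.
\end{proof}

\begin{thm}\label{thm:main}
Let $\cS$ be barren, let $t$ be a term, and let $N$ be the number of
free variables of $t$ with types outside $\cS$. Every $\to_\cS$-chain
from $t$ has length at most
\[
\vartheta(t)(N)+|t|.
\]
If braces may be entered as well, the length is at most $W_t(N+1)$. If
pairs may also be entered, it is at most $2^{W_t(N+1)}$.
\end{thm}
\begin{proof}
Take $t_0=t$. Give an iteration the counter $\min(n,N)$ if its argument
is a list with $n$ entries, and the counter $N$ otherwise. Induction on
$t$ gives $\|t\|\le\vartheta(t)(N)+|t|$. Every iteration $I=r\{h\}^m$
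now satisfies
\[
|\Sigma(I)|\le m\qquad\text{or}\qquad
\text{$r$ is a list with at most $m$ entries.}
\]
The first alternative passes from ancestors to their copies by
Lemma~\ref{lem:supply}. So does the second: substitution and reduction
turn a list into a list with equally many entries, and an unfolding
lowers both the number of entries and the counter by one. Thus no
counter becomes negative, and Lemma~\ref{lem:count}(a) applies.

For the other two claims start with all counters equal to $N+1$. The
inequality $|\Sigma(I)|<m$ is preserved in the same way. All counters
stay positive, and Lemma~\ref{lem:count}(b) and (c) apply.
\end{proof}

For matching lower bounds, and again in Section~\ref{sec:degree}, we
use the known way of running nested loops on a single list;
see~\cite[\S4.3]{Hof99} and~\cite[\S2.4]{Atk24}.

\begin{lem}[Clock]\label{lem:clock}
Let $g:\rho\lin\rho$ be closed and of depth $0$. For each $k$ there is
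a closed term $g_k$ of depth $k$ such that, for every list
$\ell:\Li\B$ with $n\ge1$ entries and every $z:\rho$,
\[
g_k(\ten\,\ell\,z)\to_\emptyset^*\ten\,\ell\,(g^{T}z),
\qquad T=T_k(n)=\tbinom{n+k-1}{k}\ge n^k/k!.
\]
\end{lem}
\begin{proof}
Put
\begin{align*}
g_0&=\lambda p.\,p(\lambda l,z.\,\ten\,l\,(gz)),\\
h_j&=\lambda d,a,p.\,p(\lambda l,z.\,g_j(\ten\,(\cons\,d\,a\,l)\,z)),\\
g_{j+1}&=\lambda p.\,p(\lambda l,z.\,l\{h_j\}(\ten\,\nil\,z)).
\end{align*}
By induction on $\ell$, the term $\ell\{h_j\}(\ten\,\nil\,z)$ reduces
to $\ten\,\ell\,(g^Tz)$ with $T=\sum_{i=1}^nT_j(i)=T_{j+1}(n)$.
\end{proof}

\begin{cor}\label{cor:lower}
For each $k\ge1$ there is a closed term $t$ of depth $k$ such that
$t\underline w$ has $\to_\emptyset$-chains of length $\Omega(n^k)$,
where $n$ is the length of $w$. If pairs may be entered, there is one
with chains of length $2^{\Omega(n^k)}$.
\end{cor}
\begin{proof}
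Take $t=\lambda l.\,g_k(\ten\,l\,\true)$. For $g=\lambda x.x$, the term
$g^T\true$ takes $T$ steps. For $g=\lambda x.\true\pair xx$ we have
$g^{j+1}\true\mapsto\true\pair{g^j\true}{g^j\true}$. Reducing both
components gives a chain of $2^T-1$ steps from $g^T\true$.
\end{proof}

\section{Unrestricted reduction}

We now drop the assumption that $\cS$ is barren. Recall that
$A_1(x)=2x$ and $A_{j+1}(x)=A_j^x(1)$, so that $A_2(x)=2^x$. For
$x\ge1$, the value $A_j(x)$ is monotone in $j$ and $x$, and it is at
least $2x$.

\subsection{The lower bound}

\begin{prop}\label{prop:ack}
Suppose that $\cS$ is not barren. For all $k,c\ge1$ there is a closed
term $t:\Li\B\lin\B$ of depth $k$ such that $t\underline w$ has a
$\to_\cS$-chain of length at least $A_k^c(n)$ for every $w$ of length
$n$. The chain unfolds only iterations whose argument is a list.
\end{prop}
\begin{proof}
Take a term $e:\Diamond$ whose free variables $\vec x$ have types in
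$\cS$. Replacing each iteration in $e$ by $\lambda y.y$, and each case
distinction by its first branch, we may assume that $e$ contains
neither. With $\kappa=\Li\B\lin\B$, define closed terms
$F_j:\kappa\lin\kappa$ of depth $j$ by
\begin{align*}
F_0&=\lambda q,l.\,(\lambda f.\true)
 (\lambda\vec x.\,q\,(\cons\,e\,\true\,l)),\\
F_1&=\lambda q,l.\,l\{\lambda d,a,q'.F_0(F_0q')\}\,q\,\nil,\\
F_{j+1}&=\lambda q,l.\,F_0\,(l\{\lambda d,a.F_j\}\,q)\,\nil
 \qquad(j\ge1).
\end{align*}
Put $A_0(n)=n+1$. We claim that for every $q:\kappa$ and every list
$\ell$ with $n$ entries,
\[
F_j\,q\,\ell\to_\cS^*E[q\,\ell'],
\]
where $\ell'$ is a list with $A_j(n)$ entries and the context $E$ is
built from applications and abstractions over $\cS$. Reduction can
continue inside $E$, so the claim for $F_j$ implies that
$F_j^i\,q$ acts in the same way with $A_j^i$ in place of $A_j$.

For $j=0$ the claim holds after two $\beta$-steps. The term
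$F_1\,q\,\ell$ reduces to $(F_0^{2n}q)\,\nil$, which produces $2n$
entries. The term $F_{j+1}\,q\,\ell$ reduces to $F_0(F_j^nq)\,\nil$,
which produces $A_j^n(1)$ entries. This proves the claim. Now take
$t=F_k^c(\lambda l.\,l\{\lambda d,a,y.y\}\true)$. The final iteration
unfolds $A_k^c(n)$ times.
\end{proof}

\subsection{The upper bound}

Call a decorated term \emph{safe} if no $\toall$-reduct of it,
including the term itself, has a negative counter. Subterms of safe
terms are safe. We show that safety can be tested along one convenient
strategy, which unfolds each iteration completely in a single phase.

A subterm is \emph{exposed} if it is reached from the root through
applications only. A \emph{simplification} replaces an exposed subterm
$R$ by $R'$, where either $R\mapsto R'$, or $R$ is a variable applied
to one argument and $R'$ is a fresh variable of the same type. In the
second case the component of $R$ is that argument, or $h$ if the
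argument is $\{h\}$. The next lemma is a form of the parallel moves
argument for orthogonal rewriting.

\begin{lem}\label{lem:expand}
Let $t'$ arise from $t$ by simplifying $R$. If $t$ has no negative
counter, and $t'$ and the components of $R$ are safe, then $t$ is safe.
\end{lem}
\begin{proof}
A \emph{variant} of $R$ is a term $R_i$ obtained by reducing inside the
components of $R$. Let $R_i'$ be the result of simplifying it in the
same way as $R$. We claim that every reduct of $t$ has the form
$C[R_1,\dots,R_p]$, where the $R_i$ are variants, $C$ binds none of
their free variables, and $t'\toall^*C[R_1',\dots,R_p']$.

This holds for $t$, because $R$ is exposed. For a further step there
are three possibilities.
\begin{itemize}
\item The step lies in a component of some $R_i$. It is then matched by
zero or more steps in $R_i'$.
\item The step converts some $R_i$. We then make $R_i'$ part of $C$.
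\item Each $R_i$ is disjoint from the redex or lies in one of its
components. The step may move, copy or erase the $R_i$, but it
substitutes nothing into them. So the same step applies to
$C[R_1',\dots,R_p']$.
\end{itemize}
There is no other possibility. Indeed, a proper subterm of a redex that
does not lie within a component is neither a redex nor headed by a
variable, and redexes properly inside an $R_i$ lie in its components.

A counter in $C[R_1,\dots,R_p]$ therefore occurs in a reduct of $t'$,
or occurs in a reduct of a component of $R$, or is an unchanged counter
of $R$. In no case is it negative.
\end{proof}

Fix $k\ge1$ and consider terms of depth at most $k$. Put $c_0(t)=|t|$.
For $1\le j\le k$, let $c_j(t)$ count the outermost braces of depth
$j$, taking maxima at pairs. That is, $c_j$ vanishes on variables and
constants, adds up at applications, ignores abstractions, takes the
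maximum at pairs, and $c_j(\{h\})$ is $1$ if $\{h\}$ has depth $j$ and
$0$ otherwise. As for the weight, $c_j(v[u/x])\le c_j(v)+c_j(u)$.

Fix also $b\ge1$, and consider only terms in which $c_i(h)\le b$ for
all $i$ and all step terms $h$. This class is closed under subterms and
simplifications. Write $s\prec t$ if for some $j\in\{0,\dots,k\}$
\[
c_j(s)<c_j(t),\qquad c_i(s)\le c_i(t)\ \ (i>j),\qquad
c_i(s)\le c_i(t)+b\,c_0(t)\ \ (i<j).
\]
This relation is well founded, since $(c_k,\dots,c_0)$ decreases
lexicographically. Choose $K$ with $2^{K-1}\ge kK(b+1)$, and put
\[
\Phi(t)=A_k^{Kc_k(t)}\bigl(\cdots A_1^{Kc_1(t)}(c_0(t))\cdots\bigr).
\]

\begin{lem}\label{lem:phi}
If $s\prec t$, then $\Phi(s)\le\Phi(t)$.
\end{lem}
\begin{proof}
For $j=0$ this is monotonicity. Let $j\ge1$. Let $y$ and $y'$ be the
values reached in computing $\Phi(t)$ and $\Phi(s)$ just before the
iterates of $A_j$ are applied. As $c_j(s)<c_j(t)$, it suffices to show
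$y'\le A_j^K(y)$.

For $i<j$ we have $c_i(t)\le y$, and hence $c_i(s)\le v:=(b+1)y$. If
$j=1$, then $y'\le v\le2^Ky=A_1^K(y)$. If $j\ge2$, then
\[
y'\le A_{j-1}^{(j-1)Kv}(v)\le A_{j-1}^{(j-1)Kv+v}(1)
\le A_j(kKv)\le A_j(2^{K-1}y)\le A_j^K(y).\qedhere
\]
\end{proof}

\begin{prop}\label{prop:safe}
If all counters of $t$ are at least $\Phi(t)$, then $t$ is safe.
\end{prop}
\begin{proof}
We use induction along $\prec$. By Lemma~\ref{lem:phi}, every
$s\prec t$ whose counters are among those of $t$ is safe. If
$t=r\{h\}$, then $r,h\prec t$, with $j$ the depth of $\{h\}$. Otherwise
the immediate subterms of $t$ precede it with $j=0$. Hence all proper
subterms of $t$ are safe.

\textbf{Case 1.} Some simplification other than an unfolding applies.
Let $t'$ be its result. No $c_i$ increases. If $x\{h\}$ was replaced by
a variable, then $c_j$ decreases, with $j$ the depth of $\{h\}$. In all
other cases $c_0$ decreases. So $t'\prec t$, and
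Lemma~\ref{lem:expand} shows that $t$ is safe.

\textbf{Case 2.} Case 1 fails, but there is an exposed unfolding redex.
Take a minimal one, $r\{h\}^ms$. No simplification applies to $r$, so
repeated use of Lemma~\ref{lem:canon} gives
\[
r=\cons\,d_1a_1(\dots(\cons\,d_na_n\,r_0)),
\]
where $r_0$ is $\nil$ or a variable. Here
$n\le c_0(t)\le\Phi(t)\le m$. Unfold $n$ times, and then simplify
$\nil\{h\}s$ or $r_0\{h\}$. In the resulting term $t'$ the redex has
become
\[
h\,d_1a_1(\dots(h\,d_na_n\,s')),
\]
where $s'$ is $s$ or a fresh variable applied to $s$.

Let $j$ be the depth of $\{h\}$. Then $c_j$ has decreased by one, the
$c_i$ with $i>j$ are unchanged, and those with $i<j$ have grown by at
most $nb$. Thus $t'\prec t$. The counter that was lowered has
disappeared, so $t'$ is safe. None of the $n+1$ simplifications meets a
negative counter, and all their components are proper subterms of $t$.
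Applying Lemma~\ref{lem:expand} $n+1$ times shows that $t$ is safe.

\textbf{Case 3.} No simplification applies. Then every step takes place
inside an exposed abstraction, pair or pair of braces. Such steps
create no exposed redex, since by typing this depends only on the
applications and on the outermost forms of their constituents. So a
reduct of $t$ arises by reducing some proper subterms independently of
one another. These are safe, and the remaining counters do not change.
\end{proof}

\begin{thm}\label{thm:class}
Fix a reduction relation, with set $\cS$, and let $k\ge1$. For a closed
term $t$ of a type $\Li\B\lin\rho$, let $\nu_t(n)$ be the greatest
length of a chain from $t\underline w$ with $w$ of length $n$.
\begin{enumerate}
\item[(a)] Suppose that $\cS$ is barren or $k=1$, and that pairs are
not entered. Then $\nu_t(n)=O(n^k)$ for all $t$ of depth $k$, and
$\nu_t(n)=\Omega(n^k)$ for some.
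\item[(b)] Suppose that $\cS$ is barren or $k=1$, and that pairs are
entered. Then $\nu_t(n)\le2^{O(n^k)}$ for all $t$ of depth $k$, and
$\nu_t(n)\ge2^{\Omega(n^k)}$ for some.
\item[(c)] Suppose that $\cS$ is not barren and $k\ge2$. For every $t$
of depth $k$ there is a $c$ with $\nu_t(n)\le A_k^c(n)$ for all
$n\ge1$. For every $c$ there is a $t$ of depth $k$ with
$\nu_t(n)\ge A_k^c(n)$.
\end{enumerate}
In particular, all $\nu_t$ are polynomially bounded if and only if
$\cS$ is barren and pairs are not entered.
\end{thm}
\begin{proof}
The lower bounds are Corollary~\ref{cor:lower} and
Proposition~\ref{prop:ack}. For barren $\cS$ the upper bounds follow
from Theorem~\ref{thm:main}.

For arbitrary $\cS$ put $M=\Phi(t\underline w)$. The numbers $b$, $K$
and $c_1,\dots,c_k$ depend only on $t$, so $n\le M\le A_k^c(3n+c)$ for
a constant $c$. By Proposition~\ref{prop:safe}, counters that start at
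$M+1$ stay positive. By Lemma~\ref{lem:count}, the length of a chain is
thus $O(M^k)$ if pairs are not entered, and $2^{O(M^k)}$ in general.
For $k=1$ we have $M=O(n)$. For $k\ge2$, polynomials and the
exponential function are bounded on positive arguments by iterates of
$A_k$.
\end{proof}

\section{Optimality of the degree}\label{sec:degree}

Corollary~\ref{cor:lower} only says that some programs of depth $k$ are
slow. We now ask how much depth a given function needs.

For $k\ge1$, let $\D_k$ be the class of functions on $\{0,1\}^*$ that
are values, in the standard model, of closed terms of type
$\Li\B\lin\Li\B$ and depth at most $k$. A function is
\emph{non-size-increasing} if no output is longer than its input. Let
$\TM(T)$ and $\RAM(T)$ be the classes of non-size-increasing functions
computable in time $O(T)$ on multitape Turing machines and on word
RAMs, respectively. A word RAM has words of $O(\log n)$ bits, memory
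that is initially zero apart from the input, and unit cost for indirect
addressing, comparison and the usual arithmetic operations.

\begin{thm}\label{thm:degree}
For $k\ge1$ we have $\TM(n^k)\subseteq\D_k\subseteq\RAM(n^k)$.
Moreover, $\RAM(n^a)\subseteq\D_k$ for every real $a$ with $1\le a<k$.
\end{thm}

\subsection{Evaluation}

Since Theorem~\ref{thm:main} covers lazy unfolding, we can use
Krivine's machine~\cite{Kri07}.

\begin{proof}[Proof of $\D_k\subseteq\RAM(n^k)$]
Fix $t$. A \emph{closure} is a subterm of $t\underline w$, or one of
finitely many auxiliary terms $y\{h\}z$, together with a record that
assigns closures to those of its free variables that are not tokens of
the input. The size of records is bounded in terms of $t$. A state
consists of a closure and a stack of closures, and it denotes their
application.

At an application the machine pushes the argument. If the argument is a
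variable bound in the record, it pushes the value instead. At a bound
variable it looks up the value. At any other head it performs the
conversion determined by the head and at most five top entries of the
stack. For an unfolding it continues with $h$, pushing $d$, $a$ and a
closure for $r\{h\}s$. Each transition takes constant time.

A variable of type $\Diamond$ cannot be the head of a term of type $\B$
or $\Li\B$. So by Lemma~\ref{lem:canon} the machine stops at $\nil$ or
at $\cons\,d\,a\,r$. In the second case it evaluates $a$, outputs the
bit, and goes on with $r$.

All conversions together form a $\to_\emptyset$-chain from
$t\underline w$, so there are $O(n^k)$ of them. The output has at most
$n$ bits, because its tokens have disjoint nonempty sets of free
variables. Every pushed entry is later popped by a conversion or an
output step. No two lookups are consecutive, since values in records
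are never bound variables. The total time is therefore $O(n^k)$.
\end{proof}

\subsection{Block machines}

For the converse inclusions we must store about $n^k$ bits with only
$n$ tokens, using nothing but terms of depth $0$ between two ticks of
the clock. The following model isolates what such terms can do.

\begin{defn}[Block machines]
Items of level $0$ are the letters of a finite alphabet. Items of level
$j+1$, called \emph{blocks}, are finite sequences of items of level
$j$. A \emph{block machine} has a finite control and finitely many
stacks, each holding items of one fixed level. In one step it can
\begin{itemize}
\item test a stack for emptiness, read a top letter, push a letter or
an empty block, delete a top item, or move a top item to another stack
of the same level;
\item \emph{pack}: remove the top item of a stack of level $j$ and
prefix it to the top block of a stack of level $j+1$;
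\item \emph{unpack}: remove the top block of a stack of level $j+1$ and
make it the content of an empty stack of level $j$.
\end{itemize}
The \emph{load} is the number of items on the stacks. A block counts as
one item, whatever it contains.
\end{defn}

Input and output are written on a distinguished stack, in letters that
hold one or two bits. In the input only the top letter may hold a
single bit, so the initial load is $\lceil n/2\rceil$. All other stacks
are empty at the start and at the end.

\begin{lem}\label{lem:block}
Let $f$ be non-size-increasing. If a block machine computes $f$ on all
sufficiently long inputs in time $O(n^k)$ with load at most $n/2+o(n)$,
then $f\in\D_k$.
\end{lem}
\begin{proof}
We argue in the standard model. Spare tokens are kept in a \emph{pool},
a list of type $P=\Li\B$ all of whose entries are $\true$. Let $I_0$ be
a tensor power of $\B$ that codes the alphabet, and put
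\[
I_{j+1}=P\lin P\otimes\Li{I_j}.
\]
A value of type $I_{j+1}$ \emph{represents} the block $(v_1,\dots,v_p)$
if, for every $q\ge p$, it maps the pool of length $q$ to the pool of
length $q-p$ together with a list of representatives of
$v_1,\dots,v_p$. The empty block is represented by
$\lambda p.\,\ten\,p\,\nil$. If $a$ represents an item and $\phi$ a
block of the next level, then
\[
\lambda p.\,\phi\,p\,\bigl(\lambda p',l.\;p'\,
 \pair{\ten\,\nil\,l}
      {\lambda d,x,p''.\,\ten\,p''\,(\cons\,d\,a\,l)}\bigr)
\]
represents the block with that item prefixed. This term has depth $0$,
and forming it needs no token. Unpacking is application to the pool.

Code a configuration by a value of a tensor product $\rho$, with
Booleans for the control state, one list for each stack, and the pool.
One machine step is then given by a closed term of type $\rho\lin\rho$
and depth $0$. It branches on the control state and detaches the
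required top cells by (Case). It returns their tokens to the pool, and
takes the tokens for new cells from the pool. Letters can be read and
recreated, as they consist of Booleans. Halting configurations are left
unchanged. Branches that do not occur in a legal run return a fixed
closed term of type $\rho$. The sum of the load and the length of the
pool is invariant, and the simulation is correct as long as the load
does not exceed this sum.

The term for $f$ works in three phases. First, one iteration runs
through the input from its last entry, counting modulo $4$. The first
and third bit of each group start a new letter of the input stack,
using their own tokens. The second and fourth bit are merged into the
top letter. Their tokens go to the pool and to a separate \emph{clock
list}, respectively. The clock list gets $\lfloor n/4\rfloor$ entries.
So the invariant sum is at least $3n/4$, which suffices for large $n$.

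Second, let $g$ perform $C$ machine steps, and apply
Lemma~\ref{lem:clock} to the clock list. This performs at least
$C\lfloor n/4\rfloor^k/k!$ steps. For a suitable constant $C$ and large
$n$, the machine has then halted.

Third, one iteration returns the tokens of the clock list to the pool.
All $n$ tokens are now in the pool or the output stack. Another
iteration expands the output letters into bits, taking one token from
the pool for each letter with two bits. There are enough tokens because
$f$ is non-size-increasing.

The three phases have depths $1$, $k$ and $1$, so their composition has
depth $k$. The finitely many short inputs are handled by a table of
depth $0$. Nested case distinctions read a bounded number of entries.
If the list ends, they build the output from its tokens. Otherwise they
restore the list and call the main term.
\end{proof}

\subsection{Simulations}

Fix an integer $r\ge2$. A block machine can count the input in binary
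in time $O(n)$, while moving it to another stack and back. From the
length of the counter it obtains, in unary, numbers $s$ and $m=2^s$
with $m=\Theta(n^{1/r})$. This takes time $O(n)$ and additional load
$O(m)=o(n)$. Afterwards it can count off $m$ items in time $O(m)$.

\begin{proof}[Proof of $\TM(n^k)\subseteq\D_k$]
Take $r=2$. A Turing machine is simulated with constant overhead by
finitely many pushdown stores, with bottom markers that are never
popped. Including input and output, they perform $T=O(n^k)$ operations.
Put $J=2k+1$, so that $T<m^J$ for large $n$.

We implement each store by the usual buffering technique, on several
levels. There are stacks $B_0,\dots,B_J$, where $B_j$ holds at most
$2m$ items of level $j$ and every block has exactly $m$ items. The
content of the store is the flattened content of $B_0$, followed by
that of $B_1$, and so on. A unary counter for the free places of $B_j$
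allows fullness to be tested in constant time. The operations on level
$j$ are as follows.
\begin{itemize}
\item To push when $B_j$ is full, first pack its lowest $m$ items into
a block, preserving their order, and push this block on level $j+1$.
\item To pop when $B_j$ is empty, first pop a block on level $j+1$ and
unpack it into $B_j$.
\end{itemize}
With auxiliary stacks, such a transfer costs $O(m)$ steps besides the
operation on level $j+1$. It leaves exactly $m$ items in $B_j$. Hence
at least $m$ operations on level $j$ separate consecutive transfers,
and at least $m$ precede the first one. So there are at most $T/m^j$
operations on level $j$, and none on level $J$. The total time is
$O(T)$.

The machine first empties the input stack into the stores. At the end
it writes the output with two bits per letter, except possibly for one
letter, and clears the other stacks. Its load is at most $n/2+O(m)$,
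and Lemma~\ref{lem:block} applies.
\end{proof}

\begin{proof}[Proof of $\RAM(n^a)\subseteq\D_k$]
Choose $r\ge2$ with $a+1/r<k$. For some constant $J$ and large $n$, the
memory of the RAM is an array of at most $m^J$ bits. We store it as one
item of level $J$. An item of level $j\ge1$ stands for $m^j$ bits. It
is either the empty block, meaning that all these bits are zero, or a
block of $m$ items.

To access a bit, cut its binary address into $J$ digits of $s$ bits,
and descend from level $J$. At each level unpack the current block,
filling it with $m$ zero items if it was empty. Convert the digit to
unary, and move that many items to an auxiliary stack, so that the
required item is on top. After reading or writing the bit, move the
items back and repack them, level by level. This takes time and
additional load $O(m)$.

Operations on words take time polynomial in $\log n$ on the stacks. So
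one RAM step costs $m(\log n)^{O(1)}$ steps, and so does the transfer
of one input or output bit. The total time is
$n^{a+1/r}(\log n)^{O(1)}=O(n^k)$. With input and output treated as
before, the load is $n/2+o(n)$, and Lemma~\ref{lem:block} applies.
\end{proof}

This completes the proof of Theorem~\ref{thm:degree}.

\begin{cor}
Let $f$ be non-size-increasing and computable in polynomial time, and
put $\alpha=\inf\{a\ge1:f\in\RAM(n^a)\}$.
\begin{enumerate}
\item[(a)] The least $k$ with $f\in\D_k$ satisfies
$\alpha\le k\le\lfloor\alpha\rfloor+1$. It equals $\lceil\alpha\rceil$
if $\alpha$ is not an integer.
\item[(b)] In the calculus of~\cite{AS02}, without \textup{(Case)}, $f$
is definable at depth $\lfloor\alpha\rfloor+2$. If $f\in\TM(n^k)$, it
is definable there at depth $k+1$.
\end{enumerate}
Moreover, $\D_k\subsetneq\D_{k+1}$ for every $k\ge1$.
\end{cor}
\begin{proof}
Part (a) is immediate from Theorem~\ref{thm:degree}, and (b) follows
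with Proposition~\ref{prop:case}.

For strictness, consider the following RAM. It reads its input $w$ as a
self-delimiting code of a closed term $t:\Li\B\lin\Li\B$, followed by
padding. It runs Krivine's machine on $t\underline w$, allowing
$n^{k+1/2}$ of its own steps in all. If it obtains the empty word, it
outputs $0$. In every other case it outputs the empty word. Its
function lies in $\RAM(n^{k+1/2})\subseteq\D_{k+1}$. For a fixed $t$ of
depth at most $k$ the simulation takes time $O(n^k)$, so it finishes
when the padding is long enough. Hence no such $t$ defines this
function.
\end{proof}

At integer exponents a gap remains. The equality $\D_k=\TM(n^k)$ for
some $k\ge2$ would give $\RAM(n^a)\subseteq\TM(n^k)$ for all $a<k$,
which is far beyond the simulations known to us. Whether
$\D_k=\RAM(n^k)$ is left open, as is the exact power of depth $k$
without (Case).

\end{document}
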